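\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\tr}{\operatorname{tr}}

\title{Exponential Mixing Implies a Vector-Valued\\ Almost Sure Invariance Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a $C^{1+\alpha}$ map of a compact manifold preserving a smooth probability measure. We show that exponential decay of correlations, with no hyperbolicity assumption, forces the partial sums of $\R^d$-valued H\"older observables to stay almost surely within $o(\sqrt{N\log\log N})$ of a Brownian motion.

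In particular, exponential mixing implies the law of the iterated logarithm. This implication is false for general invariant measures, even those that are exponentially mixing of all orders.
\end{abstract}

\section{Introduction}

An almost sure invariance principle (ASIP) couples the partial sums of a process with a Brownian motion so that typical paths remain close. Strassen~\cite{S} introduced it in order to prove the functional law of the iterated logarithm (LIL). For dynamical systems, the ASIP is usually derived from a specific mechanism for chaos, such as a Young tower in Melbourne \& Nicol~\cite{MN} and Cuny {\em et al.}~\cite{CDKM}, or a spectral gap in Gou\"ezel~\cite{G}.

One can ask instead which statistical laws follow from decay of correlations alone; see~\cite{DDKN} for this programme. Dolgopyat, Kanigowski \& Rodriguez Hertz~\cite{DKR} proved that exponentially mixing smooth measures are Bernoulli, and Maldonado~\cite{Ma} extended this to SRB measures. Castro recently obtained the central limit theorem for exponentially mixing SRB measures (we rely on the account of this work in~\cite{E}). Under an additional assumption of exponential Pesin tails, exponential mixing of all orders is proved in~\cite{E}. None of these statements determines the almost sure fluctuations of the partial sums, and as far as we know it has remained open whether exponential mixing implies the LIL. We settle this for smooth measures by proving a vector-valued ASIP.

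\subsection{Statement of the results}

Throughout, $M$ is a compact connected Riemannian manifold without boundary, $dx$ denotes volume, and $f:M\to M$ is a $C^{1+\alpha}$ map, $0<\alpha\le1$. The map need not be invertible and may have critical points.

\begin{defn}
An invariant probability measure $\mu$ is {\em exponentially mixing of order $k$} if there are $C,c>0$ and an integer $s\ge1$ such that
\[
\Bigl|\int\prod_{i=1}^k v_i\circ f^{n_i}\,d\mu-\prod_{i=1}^k\int v_i\,d\mu\Bigr|
\le Ce^{-c\min_i(n_{i+1}-n_i)}\prod_{i=1}^k\|v_i\|_{C^s}
\]
for all $v_i\in C^s(M)$ and $0\le n_1<\dots<n_k$. The unqualified term {\em exponentially mixing} refers to $k=2$.
\end{defn}

We allow somewhat more than smooth measures. Suppose that $d\mu=h\,dx$ and set $\omega(\delta)=\inf\{\int|h-h'|\,dx+\delta\operatorname{Lip}h'\}$, the infimum being over Lipschitz functions $h'$. We assume that
\begin{equation}\label{eq-dens}
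\textstyle\sum_{g\ge1}g^{-1}\omega(e^{-g})<\infty.
\end{equation}
This holds if $h$ is H\"older or of bounded variation, since then $\omega(\delta)=O(\delta^c)$ for some $c>0$.

\begin{thm}\label{thm-main}
Let $\mu$ be an absolutely continuous invariant probability measure that satisfies~\eqref{eq-dens} and is exponentially mixing. Let $\phi:M\to\R^d$ be H\"older with $\int\phi\,d\mu=0$, and set $S_N=\sum_{n<N}\phi\circ f^n$. Then $\Sigma=\lim N^{-1}\int S_NS_N^T\,d\mu$ exists, and an extension of $(M,\mu)$ carries a Brownian motion $W$ with covariance matrix $\Sigma$ such that
\[
S_N=W(N)+o\bigl(\sqrt{N\log\log N}\bigr)\quad\text{a.e.}
\]
\end{thm}

The error term is the one in Strassen's theorem. It is weaker than the power saving in~\cite{MN}, which we recover under a moment condition of Pesin type. Zero Lyapunov exponents are still permitted.

\begin{thm}\label{thm-power}
In the setting of Theorem~\ref{thm-main}, let $f$ be a diffeomorphism and let $h$ be H\"older. Suppose that there are measurable complementary projections $\Pi^u_x,\Pi^{cs}_x$ of $T_xM$, a number $\kappa\in(0,1)$ and a function $\Lambda\in L^{1+\kappa}(\mu)$ such that for a.e.\ $x$ and all $n\ge0$,
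\[
\|Df^n(x)\Pi^{cs}_x\|+\|Df^{-n}(x)\Pi^u_x\|\le\exp\bigl(\Lambda(x)+n^{1-\kappa}\bigr).
\]
Then $W$ can be chosen so that $S_N=W(N)+O(N^{\frac12-\lambda})$ a.e.\ for some $\lambda>0$.
\end{thm}

Some assumption on the measure is indispensable in Theorem~\ref{thm-main}.

\begin{thm}\label{thm-ex}
There are a $C^\infty$ diffeomorphism of the two-sphere, an invariant probability measure $\nu$ that is exponentially mixing of all orders, and a smooth real mean zero observable, such that $\int S_N^2\,d\nu=N$ for all $N$ and
\[
\limsup_{N\to\infty}|S_N|/\sqrt{2N\log\log N}\ge2\quad\text{a.e.}
\]
\end{thm}

\begin{rmk}
Exponential mixing of all orders implies the central limit theorem, by Bj\"orklund \& Gorodnik~\cite{BG}. Theorem~\ref{thm-ex} therefore shows that the LIL is not a formal consequence of these two properties, even taken together.
\end{rmk}

\subsection{Consequences and methods}

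Strassen's theorem for Brownian motion~\cite{S} transfers to $S_N$ as follows.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm-main}, the following hold a.e.

\vspace{1ex}\noindent$\bullet$ {\bf LIL}\enspace
For all $u\in\R^d$, $\limsup_N\langle u,S_N\rangle/\sqrt{2N\log\log N}=\langle u,\Sigma u\rangle^{1/2}$.

\vspace{1ex}\noindent$\bullet$ {\bf Functional LIL}\enspace
The linearly interpolated paths $t\mapsto S_{Nt}/\sqrt{2N\log\log N}$ are relatively compact in $C([0,1],\R^d)$. Their limit points are the paths $t\mapsto\Sigma^{1/2}\int_0^tv$ with $\int_0^1|v|^2\le1$.\qed
\end{cor}

The same conclusions hold for exponentially mixing flows: apply the theorem to the time-one map and the observable $\int_0^1\phi\circ f_t\,dt$.

Our strategy is that of~\cite{MN}, which builds on Berkes \& Philipp~\cite{BP} and Kuelbs \& Philipp~\cite{KP}. The sum is cut into long blocks separated by short ones, and an estimate on characteristic functions is used to couple each long block with a Gaussian vector. In~\cite{MN}, a Gibbs-Markov map supplies both the near independence of the blocks and a fast rate in the central limit theorem. Here we have no such structure.

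We obtain near independence by giving the orbit two exponentially small random kicks. These are undetectable if the linearised orbit equation has a good right inverse. An eigenvalue count shows that the probability that it does not is summable along dyadic times. This is our substitute for Pesin theory, which provides no rates.

Even so, the resulting errors in the Gaussian coupling are only known to lie in $\ell^r$ for a large $r$, so the Borel-Cantelli argument of~\cite{BP,MN} is unavailable. We therefore allow up to $r$ couplings to fail in each dyadic window, and control the failed blocks by a tail estimate that improves under iteration.

Section~\ref{sec-prob} contains the probabilistic theorem. Section~\ref{sec-shadow} contains the eigenvalue count and the shadowing argument, neither of which uses mixing. Theorems~\ref{thm-main} and~\ref{thm-power} are proved in Section~\ref{sec-app}, and Theorem~\ref{thm-ex} in Appendix~\ref{sec-ex}. We write $a\ll b$ for $a=O(b)$.

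\section{An ASIP for sequences that mix on finite windows}\label{sec-prob}

\subsection{Hypotheses and statement}

For random vectors $X,Y$, define
\[
\beta(X,Y)=\sup_E\{P((X,Y)\in E)-P((X,Y')\in E)\},
\]
where $Y'$ is a copy of $Y$ independent of $X$. Let $\eta_0,\eta_1,\dots$ be a bounded, strictly stationary, mean zero sequence in $\R^d$. In this section, $S_N=\sum_{n<N}\eta_n$. Set
\[
\beta(N,g)=\beta\bigl((\eta_n)_{0\le n<N},\,(\eta_{N+g+n})_{0\le n<N}\bigr).
\]
We assume that there are $C,c>0$, an integer $K\ge1$, and a nonincreasing summable sequence $a_g$ such that
\begin{align}
\beta(N,g)&\le Ce^{-cg}&&\text{for }g\ge KN,\label{eq-H1}\\
\beta(N,g)&\le Na_g&&\text{for }1\le g\le N.\label{eq-H2}
\end{align}
By~\eqref{eq-H1} with $N=1$, the covariances decay exponentially. Hence there is a matrix $\Sigma$ with
\begin{equation}\label{eq-var}
ES_NS_N^T=N\Sigma+O(1).
\end{equation}
By Cauchy condensation, the numbers $p_k=2^ka_{2^k}$ are summable.

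\begin{thm}\label{thm-prob}
Assume~\eqref{eq-H1} and~\eqref{eq-H2}.

\noindent{\rm(a)} On an enlarged probability space there is a Brownian motion $W$ with covariance $\Sigma$ such that $S_N=W(N)+o(\sqrt{N\log\log N})$ a.e.

\noindent{\rm(b)} If $a_g\ll g^{-1-\kappa}$ for some $\kappa>0$, then the error can be made $O(N^{\frac12-\lambda})$ for some $\lambda>0$.
\end{thm}

\subsection{Preliminaries}

The first lemma is due to Berbee~\cite{B}.

\begin{lemma}\label{lem-Berbee}
Let $y_1,y_2,\dots$ be random vectors. On an enlarged probability space there are independent $y_i^*$, distributed as $y_i$, with $P(y_i\ne y_i^*)\le\beta((y_1,\dots,y_{i-1}),y_i)$.
\end{lemma}

The second is a simple form of the smoothing step in~\cite{BP}.

\begin{lemma}\label{lem-smooth}
Let $X,G$ be random vectors in $\R^d$ with second moments at most $C_0$, and let $0<\delta\le1$. Suppose that $|Ee^{i\langle u,X\rangle}-Ee^{i\langle u,G\rangle}|\le C_0\delta(1+|u|^3)$ for all $u$. Put $\rho=\delta^{1/(2d+4)}$. Then $X$ and $G$ can be coupled so that $P(|X-G|>\rho)\le C\rho$, where $C$ depends only on $C_0$ and $d$.
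\end{lemma}

\begin{proof}
Let $U,U'$ be independent of $X,G$, with a fixed smooth density supported in the ball of radius $\frac12$. By Fourier inversion, the densities of $X+\rho U$ and $G+\rho U'$ differ by $O(\delta\rho^{-d-3})$ uniformly. Both laws give mass $O(\rho^2)$ to $\{|x|>1/\rho\}$. Their total variation distance is therefore $\ll\delta\rho^{-2d-3}+\rho^2\ll\rho$. Couple them maximally. When they agree, $|X-G|\le\rho$.
\end{proof}

\subsection{A tail inequality}

Let $Z_k=2^{-k/2}|S_{2^k}|$ and $e_k(t)=E(Z_k^4;\,Z_k>t)$. Fix $q=2^b\ge2(4K+2)^4$ with $b$ an integer. The next estimate is modelled on the inequality of Hoffmann-J{\o}rgensen~\cite{HJ}, but it uses only the near independence of pairs of distant blocks.

\begin{lemma}\label{lem-HJ}
For all $k\ge b$ and $t>0$, with $s=t/(2\sqrt q)$,
\[
e_k(t)\le\tfrac12e_{k-b}(t)+q^4e_{k-b}(s)P(Z_{k-b}>s)+C2^{-k}.
\]
Moreover $\sup_kEZ_k^4<\infty$.
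\end{lemma}

\begin{proof}
Cutting $[0,2^k)$ into $q$ equal intervals gives $Z_k\le q^{-1/2}\sum_{i\le q}V_i$, where each $V_i$ is distributed as $Z_{k-b}$. Suppose that $Z_k>t$ and let $V_i$ be the largest term.

If $V_j\le s$ whenever $|j-i|>K$, then $Z_k\le\frac t2+(2K+1)q^{-1/2}V_i$, so $t<Z_k\le(4K+2)q^{-1/2}V_i\le V_i$. Otherwise $V_i\ge V_j>s$ for some $j$ with $|j-i|>K$, and we use $Z_k\le\sqrt q\,V_i$. Thus
\[
Z_k^41_{\{Z_k>t\}}\le\frac{(4K+2)^4}{q^2}\sum_iV_i^41_{\{V_i>t\}}
+q^2\sum_{|i-j|>K}V_i^41_{\{V_i>s\}}1_{\{V_j>s\}}.
\]
Take expectations. By~\eqref{eq-H1}, each term of the last sum factorises up to an error $\ll4^k\exp(-c2^{k-b})\ll2^{-k}$. This gives the inequality.

By~\eqref{eq-var} we can fix $t$ so that $q^4P(Z_k>s)\le\frac14$ for all $k$. Then $EZ_k^4\le t^4+\frac34EZ_{k-b}^4+C$, so the fourth moments are bounded.
\end{proof}

\subsection{The blocks}\label{sec-blocks}

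For integers $k\ge3j\ge0$, put
\[
m=2^j,\qquad\ell=2^{k-j},\qquad g=2^{k-3j}.
\]
Divide a window of $2^k$ consecutive times into $m$ {\em intervals} of length $\ell$. In each interval, let $z$ be the sum of the first $g$ terms $\eta_n$ and let $y$ be the sum of the others. We call these the short and long blocks.

\begin{prop}\label{prop-pi}
There are an integer $r\ge1$ and numbers $\pi_k\in(0,1]$ with $\sum\pi_k^r<\infty$, such that $S_{2^k}$ can be coupled with $G\sim N(0,2^k\Sigma)$ so that
\[
P(|S_{2^k}-G|>\pi_k2^{k/2})\le\pi_k.
\]
In case {\rm(b)} of Theorem~\ref{thm-prob}, the $\pi_k$ decay exponentially.
\end{prop}

\begin{proof}
Let $n=2^k$ and form the blocks in $[0,n)$. We estimate the characteristic function of $S_n/\sqrt n$. By~\eqref{eq-var}, removing the short blocks changes it by $\ll|u|m\sqrt{g/n}=|u|m^{-1/2}$. By Lemma~\ref{lem-Berbee} and~\eqref{eq-H2}, making the long blocks independent changes it by at most $2mna_g=2m^4p_{k-3j}$.

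A long block is distributed as $S_\ell-S_g$. So $Eyy^T=\ell(\Sigma+O(m^{-2}))$ by~\eqref{eq-var}, and $E|y|^3\ll\ell^{3/2}$ by Lemma~\ref{lem-HJ}. Taylor's formula gives
\[
|Ee^{i\langle u,y\rangle/\sqrt n}-e^{-\langle u,\Sigma u\rangle/2m}|\ll|u|^2m^{-3}+|u|^3m^{-3/2}.
\]
Taking $m$'th powers and collecting the errors,
\begin{equation}\label{eq-cf}
|Ee^{i\langle u,S_n\rangle/\sqrt n}-e^{-\langle u,\Sigma u\rangle/2}|\ll(1+|u|^3)(2^{-j/2}+2^{4j}p_{k-3j}).
\end{equation}

The sequence $v_k=2^{-k}+\sum_{0\le j\le k/3}2^{-j}p_{k-3j}$ is summable, and $p_{k-3j}\le2^jv_k$. When $v_k\le1$, choose $j=[\frac16\log_2(1/v_k)]\le k/6$. The last factor in~\eqref{eq-cf} is then $\ll v_k^{1/12}$. By Lemma~\ref{lem-smooth} we may take $\pi_k=\min\{1,Cv_k^{1/r}\}$ with $r=24(d+2)$. In case~(b), $p_k$ and hence $v_k$ decay exponentially.
\end{proof}

\subsection{A summable maximal inequality}

Let $t_k=\sqrt{\log(k+3)}$ and $S_n^*=\max_{i\le n}|S_i|$.

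\begin{prop}\label{prop-max}
There exists $B$ such that $\sum_kP(S^*_{2^k}>Bt_k2^{k/2})<\infty$. Also $\|S^*_{2^k}\|_4\ll2^{k/2}$.
\end{prop}

\begin{proof}
For $A\ge1$, put $x_k(A)=e_k(At_k)$ and $x'_k(A)=P(Z_k>At_k)$. Then $x'_k(A)\le x_k(A)\ll1$. Let $A'=2\sqrt q\,A$. Since $t_k$ increases, Lemma~\ref{lem-HJ} gives
\[
x_k(A')\le\tfrac12x_{k-b}(A')+q^4x_{k-b}(A)x'_{k-b}(A)+C2^{-k}.
\]
Hence, for any $p\ge1$,
\begin{equation}\label{eq-boost}
\bigl(x_k(A)x'_k(A)\bigr)_k\in\ell^p\quad\Longrightarrow\quad\bigl(x_k(A')\bigr)_k\in\ell^p.
\end{equation}
Let $p\ge r$ be a power of two. Proposition~\ref{prop-pi} and the Gaussian tail bound show that $x'(A)\in\ell^p$ for large $A$, so $x(A')\in\ell^p$. As $x'\le x$, each further use of~\eqref{eq-boost} halves the exponent. After finitely many steps we reach a value of $A$ with $\sum_kx_k(A)<\infty$.

Every interval $[0,n)$ with $n\le2^k$ is a disjoint union of dyadic intervals, at most one of each length. Therefore
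\begin{equation}\label{eq-chain}
2^{-k/2}S^*_{2^k}\le\sum_{j=0}^k2^{-j/2}\max_{i\le2^j}V_{j,i},
\end{equation}
where $V_{j,i}$ is distributed as $Z_{k-j}$. The $j$'th term has $L^4$ norm $\ll2^{-j/4}$, which proves the second statement. For the first, insert $V_{j,i}\le At_k+V_{j,i}1_{\{V_{j,i}>At_{k-j}\}}$ in~\eqref{eq-chain}. We obtain $2^{-k/2}S^*_{2^k}\le4At_k+R_k$, where
\[
\textstyle\|R_k\|_4\le\sum_{j\le k}2^{-j/4}x_{k-j}(A)^{1/4}.
\]
By Young's convolution inequality, $\sum_kER_k^4<\infty$. Take $B=4A+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-prob}}

Form the blocks of Subsection~\ref{sec-blocks} in each window $[2^k,2^{k+1})$, with $j=j(k)$ to be chosen. List all the long blocks in order of time and apply Lemma~\ref{lem-Berbee}. For a block in the $k$'th window, $P(y\ne y^*)\le\beta(2^{k+1},g)\le2^{k+1}a_g$.

For each interval, Proposition~\ref{prop-pi} provides a joint law of $(y,z,G)$ with $G\sim N(0,\ell\Sigma)$ and $P(|y+z-G|>\pi_{k-j}\sqrt\ell)\le\pi_{k-j}$. Attach a vector $G$ to each $y^*$ according to the conditional law of $G$ given $y$, using fresh randomness each time. The pairs $(y^*,G)$ are then independent, and for all $a>0$,
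\begin{equation}\label{eq-pair}
P(|y^*-G|>\pi_{k-j}\sqrt\ell+a)\le\pi_{k-j}+P(|S_g|>a).
\end{equation}
Interpolating with independent Brownian bridges, we obtain a Brownian motion $W$ with covariance $\Sigma$ whose increment over each interval is the corresponding $G$. Set
\[
\Delta_k=\max_{2^k\le n\le2^{k+1}}|S_n-S_{2^k}-W(n)+W(2^k)|.
\]

(a) Increasing $B$ if necessary, the numbers
\[
\tau_k=P(S^*_{2^k}>Bt_k2^{k/2})+P\bigl(\textstyle\sup_{t\le2^k}|W(t)|>Bt_k2^{k/2}\bigr)
\]
are summable. Call an interval in the $k$'th window {\em bad} if $|y^*-G|>\sqrt\ell+Bt_k\sqrt g$. Consider the following events in this window.
\begin{itemize}
\item[(i)] Some $y$ differs from $y^*$.
\item[(ii)] At least $r$ intervals are bad.
\item[(iii)] Some $|z|$ exceeds $Bt_k\sqrt g$, or on some interval $S$ or $W$ moves more than $Bt_k\sqrt\ell$ away from its initial value.
\end{itemize}
By~\eqref{eq-pair} and independence of the pairs, their union has probability at most
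\[
\epsilon(k,j)=2^{4j+1}p_{k-3j}+2^{jr}(\pi_{k-j}+\tau_{k-3j})^r+2^j(\tau_{k-3j}+\tau_{k-j}).
\]
For fixed $j$, this is summable in $k$. Choose $k_1<k_2<\cdots$ with $k_j\ge3j$, $t_{k_j}\ge2^j$ and $\sum_{k\ge k_j}\epsilon(k,j)\le2^{-j}$. Put $j(k)=j$ for $k_j\le k<k_{j+1}$, and $j(k)=0$ for $k<k_1$. By Borel-Cantelli, almost surely none of (i)--(iii) occurs once $k$ is large.

For such $k$, an interval that is not bad contributes at most $\sqrt\ell+2Bt_k\sqrt g$ to $\Delta_k$. Each bad interval, and the final incomplete one, contributes at most $2Bt_k\sqrt\ell$. Using $m\le t_k$,
\[
\Delta_k\le m(\sqrt\ell+2Bt_k\sqrt g)+2rBt_k\sqrt\ell\ll2^{-j(k)/2}\,t_k2^{k/2}=o(t_k2^{k/2}).
\]
Summing over $k\le\log_2N$ proves (a).

(b) Take $j(k)=[\epsilon k]$ with $\epsilon>0$ small. In (iii), replace $Bt_k$ by $m^{1/3}$. Replace (ii) by the event that $|y^*-G|>\pi_{k-j}\sqrt\ell+m^{1/3}\sqrt g$ for some interval. By~\eqref{eq-pair} and the fourth moment bounds, the three events have total probability $\ll m^4p_{k-3j}+m\pi_{k-j}+m^{-1/3}$. Outside them, $2^{-k/2}\Delta_k\ll m^{1/2}\pi_{k-j}+m^{-1/6}$. For small $\epsilon$ both bounds decay exponentially in $k$, and (b) follows.\qed

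\section{Shadowing with control of volume}\label{sec-shadow}

In this section $\mu$ is any $f$-invariant probability measure, and $D=\dim M$.

\subsection{The linearised orbit equation}

Given $x\in M$ and $n\ge1$, write $x_k=f^kx$ and form the orthogonal sums $V=\bigoplus_{k=0}^nT_{x_k}M$ and $V'=\bigoplus_{k=1}^nT_{x_k}M$. Define
\[
L:V\to V',\qquad(Lv)_k=v_k-Df(x_{k-1})v_{k-1}.
\]
Let $\lambda_n(x)$ be the least eigenvalue of $A_n(x)=LL^*$. The map $L$ is onto, and $R=L^*A_n^{-1}$ is a right inverse of norm $\lambda_n^{-1/2}$. No right inverse has smaller norm.

The operator $A_n$ is a block Jacobi matrix with stationary entries. The proof below adapts the idea used by Craig \& Simon~\cite{CS} to show that the integrated density of states of such matrices is log-H\"older continuous.

\begin{lemma}\label{lem-eig}
There is a nonincreasing integrable function $w:[0,\infty)\to[0,\infty)$ such that $\mu(\lambda_n\le e^{-t})\le nw(t)$ for all $n\ge1$ and $t\ge0$.
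\end{lemma}

\begin{proof}
The restriction $U$ of $L$ to $V'=\{v_0=0\}$ is unipotent, and $A_n\ge UU^*$. Hence $\det A_n\ge1$. Also $\|A_n\|\le(1+\|Df\|_\infty)^2$. Summing over the $Dn$ eigenvalues $\lambda$ of $A_n$, we get
\begin{equation}\label{eq-det}
\textstyle\sum\log^+(1/\lambda)\le\sum\log^+\lambda\le Cn.
\end{equation}

Let $\psi_t(\lambda)=(2-e^t\lambda)^+$ and $w_n(t)=\int\tr\psi_t(A_n)\,d\mu$. Then $\mu(\lambda_n\le e^{-t})\le w_n(t)\le2Dn$. Since $\psi_t$ is convex, Jensen's inequality gives $\tr\psi_t(A)\ge\sum_i\psi_t(\langle Ae_i,e_i\rangle)$ for every symmetric $A$ and every orthonormal basis $\{e_i\}$. The two diagonal blocks of $A_{n+n'}(x)$ are $A_n(x)$ and $A_{n'}(f^nx)$. Using their eigenvectors as the basis and integrating, we find that $w_{n+n'}\ge w_n+w_{n'}$. Consequently
\[
w(t)=\lim_nw_n(t)/n=\sup_nw_n(t)/n
\]
exists, and it is nonincreasing in $t$. Finally, $\int_0^\infty\psi_t(\lambda)\,dt\le2\log^+(2/\lambda)$. So $\int_0^\infty w_n\,dt\ll n$ by~\eqref{eq-det}, and $w$ is integrable by Fatou's lemma.
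\end{proof}

\subsection{Kicked orbits}

Embed $M$ isometrically in some $\R^{D'}$. We measure distances in $\R^{D'}$; they are comparable to Riemannian distances. For small $\zeta\in\R^{D'}$, let $\theta_\zeta(x)$ be the point of $M$ nearest to $x+\zeta$. Then $\theta_\zeta$ is a diffeomorphism at $C^1$ distance $O(|\zeta|)$ from the identity. Given $\zeta_1,\dots,\zeta_n$, the {\em kicked orbit} of $x$ is defined by $\tilde f^0x=x$ and $\tilde f^kx=\theta_{\zeta_k}f(\tilde f^{k-1}x)$.

Finite-time shadowing by means of a right inverse of $L$ is a standard device, see Chow \& Palmer~\cite{CP}. We need the shadowing map to be injective and almost volume-preserving as well. It plays the role of the fake centre-stable holonomy in~\cite{DKR}.

\begin{prop}\label{prop-shadow}
Let $\delta>0$ be sufficiently small, let $n\le1/\delta$, and suppose that $|\zeta_k|\le\sigma=\delta^{5+3/\alpha}$ for all $k$. Then there are an open set $\Omega\subset M$ and an injective $C^1$ map $T:\Omega\to M$ such that
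\begin{itemize}
\item[(a)] $\mu(M\setminus\Omega)\le\mu(\lambda_n<\delta^2)+C\delta$;
\item[(b)] $|\tilde f^kTx-f^kx|\le\delta$ for all $x\in\Omega$ and $0\le k\le n$;
\item[(c)] the Jacobian of $T$ lies between $1-C\delta$ and $1+C\delta$.
\end{itemize}
The constant $C$ depends only on $f$ and $M$.
\end{prop}

\begin{proof}
{\em The set $\Omega$.} Let $\rho=\delta^{3/\alpha}$ and tile $\R^{D'}$ by a grid of cubes of side $\rho$. By averaging over translates of the grid, we can arrange that the closed $\rho\delta^2$-neighbourhood of the faces has $\mu$-measure at most $2D'\delta^2$. For an itinerary $Q=(Q_0,\dots,Q_n)$ of cubes, let $\Omega_Q$ be the open set of $x$ such that, for each $k$, the point $f^kx$ lies in $Q_k$ at distance more than $\rho\delta^2$ from its faces. Let $\Omega$ be the union of those $\Omega_Q$ that contain a point $\bar x$ with $\lambda_n(\bar x)\ge\delta^2$. Statement (a) follows from invariance of $\mu$.

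{\em The map $T$.} Fix such $Q$ and $\bar x$, and let $V,V',L,R$ be the objects associated with $\bar x$, so that $\|R\|\le1/\delta$. Use the exponential chart at $f^k\bar x$ at time $k$. Let $F_k$ and $\tilde F_k$ represent $f$ and $\theta_{\zeta_k}f$ between the charts at times $k-1$ and $k$. Define
\[
\Phi(v)_k=v_k-F_k(v_{k-1}),\qquad\tilde\Phi(v)_k=v_k-\tilde F_k(v_{k-1}),\qquad1\le k\le n,
\]
on the convex set $\{v\in V:\max_k|v_k|<C_0\rho\}$. The constant $C_0$ is chosen so that the coordinates $v(x)$ of the orbit of any $x\in\Omega_Q$ satisfy $\max_k|v_k(x)|<\frac12C_0\rho$. The zeros of $\Phi$ are orbits and the zeros of $\tilde\Phi$ are kicked orbits. On this set,
\begin{equation}\label{eq-Phi}
\|D\Phi-L\|+\|D\tilde\Phi-L\|\ll\rho^\alpha+\sigma\ll\delta^3,\qquad
|\tilde\Phi-\Phi|\ll\sqrt n\,\sigma\le\rho\delta^{9/2}.
\end{equation}
In particular, $D\Phi\,R$ and $D\tilde\Phi\,R$ are within $O(\delta^2)$ of the identity on $V'$.

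Let $x\in\Omega_Q$. By~\eqref{eq-Phi}, the map $u\mapsto u-\tilde\Phi(v(x)+Ru)$ is a contraction of the ball $\{|u|\le\rho\delta^4\}\subset V'$ into its interior. Its fixed point $u(x)$ is $C^1$ in $x$ by the implicit function theorem. The vector $v(x)+Ru(x)$ is a kicked orbit, and we define $Tx$ to be its initial point. Since $|Ru|\le\rho\delta^3$, statement (b) holds. For the same reason, the kicked orbit of $Tx$ visits the interiors of the cubes $Q_0,\dots,Q_n$.

{\em Injectivity.} By the last observation, different sets $\Omega_Q$ have disjoint images. If $x,x'\in\Omega_Q$ and $Tx=Tx'$, then $v(x')-v(x)=Ru$ with $u=u(x)-u(x')$. Hence $0=\Phi(v(x'))-\Phi(v(x))=u+O(\delta^2|u|)$. So $u=0$ and $x=x'$.

{\em The Jacobian.} Identify $x$ with its coordinate $v_0$, and write $\tilde v(y)$ for the coordinates of the kicked orbit of $y$. Let $\Pi=I-RL$ be the projection onto $\ker L$ along $RV'$. Then $\Pi\tilde v(Tx)=\Pi v(x)$, so
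\begin{equation}\label{eq-DT}
(\Pi D\tilde v)\,DT=\Pi Dv.
\end{equation}
We compute the determinant of $(\Pi,D\Phi):V\to\ker L\oplus V'$ at $v(x)$ in two ways. After composition with the fixed isomorphism $(a,u)\mapsto a+Ru$ from $\ker L\oplus V'$ to $V$, it is block triangular with diagonal blocks $I$ and $D\Phi\,R$. Now compose it instead with the map $(a,u)\mapsto Dv\,a+(0,u)$ of $V=T_{\bar x}M\oplus V'$, which has determinant one. Since $D\Phi\,Dv=0$, the result is again block triangular. Its diagonal blocks are $\Pi Dv$ and the unipotent map $D\Phi|_{V'}$.

It follows that $|\det\Pi Dv|=c_0|\det(D\Phi\,R)|$, where $c_0>0$ depends only on $L$ and $R$. The same identity holds for $\tilde v$ and $\tilde\Phi$, with the same $c_0$. By~\eqref{eq-DT},
\[
|\det DT|=\frac{|\det(D\Phi\,R)|}{|\det(D\tilde\Phi\,R)|}=(1+O(\delta^2))^{Dn}=1+O(\delta).
\]
The density of volume in the chart is $1+O(\rho)$, so (c) follows.
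\end{proof}

\section{Application to exponentially mixing maps}\label{sec-app}

Assume the hypotheses of Theorem~\ref{thm-main}, and let $\gamma\in(0,1]$ be a H\"older exponent for $\phi$.

\subsection{Reduction to Theorem~\ref{thm-prob}}

Let $\xi_0,\xi_1,\dots$ be uniformly distributed on $[0,1]^d$, independent of each other and of $x\sim\mu$. Define
\[
\eta_n=\phi(f^nx)+\xi_{n+1}-\xi_n.
\]
This sequence is bounded, stationary and of mean zero. Its partial sums differ from those of $\phi$ by at most $\sqrt d$. It therefore suffices to verify~\eqref{eq-H1} and~\eqref{eq-H2} for $\eta_n$.

Let $\xi'$ be an independent copy of $\xi$. Given a Borel set $E\subset\R^{dN}\times\R^{dN}$ and points $y,z\in M$, let $H(y,z)$ be the probability that
\[
\bigl((\phi(f^ny)+\xi_{n+1}-\xi_n)_{n<N},\ (\phi(f^nz)+\xi'_{n+1}-\xi'_n)_{n<N}\bigr)\in E.
\]
For $g\ge1$, the two blocks in the definition of $\beta(N,g)$ involve disjoint sets of the $\xi_n$. Hence
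\begin{equation}\label{eq-beta}
\beta(N,g)=\sup_E\Bigl\{\int H(x,f^{N+g}x)\,d\mu-\iint H\,d\mu\,d\mu\Bigr\}.
\end{equation}
Put $d_N(y,y')=\max_{n<N}|f^ny-f^ny'|$. Replacing $y$ by $y'$ has the same effect as translating each of $\xi_1,\dots,\xi_N$ by $O(Nd_N(y,y')^\gamma)$, and similarly for $z$. So, uniformly in $E$,
\begin{equation}\label{eq-H}
|H(y,z)-H(y',z')|\ll N^2\bigl(d_N(y,y')+d_N(z,z')\bigr)^\gamma.
\end{equation}

\subsection{Verification of the hypotheses}

\begin{lemma}\label{lem-kernel}
There exists $c>0$ such that, for all $\gamma$-H\"older $\Psi:M\times M\to\R$,
\[
\Bigl|\int\Psi(x,f^nx)\,d\mu-\iint\Psi\,d\mu\,d\mu\Bigr|\ll e^{-cn}\|\Psi\|_\gamma.
\]
Consequently~\eqref{eq-H1} holds.
\end{lemma}

\begin{proof}
Take a partition of unity consisting of $O(\rho^{-D'})$ functions $\chi_i$, with supports of diameter $O(\rho)$ and $\|\chi_i\|_{C^s}\ll\rho^{-s}$. Choose points $z_i$ in the supports. Then $\Psi$ is uniformly within $O(\rho^\gamma\|\Psi\|_\gamma)$ of $\sum\Psi(z_i,z_j)\chi_i\otimes\chi_j$. Apply exponential mixing to each term, and take $\rho=e^{-c'n}$ with $c'$ small.

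By~\eqref{eq-H}, $\|H\|_\gamma\le e^{CN}$. So~\eqref{eq-beta} gives $\beta(N,g)\ll e^{CN-cg}$, which implies~\eqref{eq-H1} with a smaller $c$.
\end{proof}

\begin{lemma}\label{lem-gap}
There exists $\epsilon>0$ such that, for $1\le g\le N\le g^2$,
\[
\beta(N,g)\ll\mu(\lambda_{2N+g}<e^{-2\epsilon g})+\omega(e^{-\epsilon g})+g^{-1}.
\]
\end{lemma}

\begin{proof}
Put $n=2N+g$, $\delta=e^{-\epsilon g}$ and $\sigma=\delta^{5+3/\alpha}$. Choose $\epsilon$ so small that $\sigma^{-2D'-2}e^{-cg}\le\delta$, where $c$ is as in Lemma~\ref{lem-kernel}. We may suppose that $g$ is large, so that Proposition~\ref{prop-shadow} applies.

We use the following fact. Let $T:\Omega\to M$ be injective and $C^1$, with Jacobian $1+O(\delta)$ and $|Tx-x|\le\delta$. Approximating $h$ by Lipschitz functions, and then changing variables, we obtain for $0\le F\le1$,
\begin{equation}\label{eq-move}
\int_\Omega|h\circ T-h|\,dx\ll\omega(\delta),\qquad
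\int_\Omega F\circ T\,d\mu\le\int F\,d\mu+O(\omega(\delta)+\delta).
\end{equation}
This applies to the map in Proposition~\ref{prop-shadow}, and also to $\theta_\zeta$ for $|\zeta|\le\sigma$.

{\em Inserting two kicks.} Kick the orbit by $\zeta$ at time $N$ and by $\zeta'$ at time $N+g$, where $|\zeta|,|\zeta'|\le\sigma$. Let $F(x)=H(x,\theta_{\zeta'}f^g\theta_\zeta f^Nx)$. By Proposition~\ref{prop-shadow}(b) and~\eqref{eq-H}, we have $H(x,f^{N+g}x)\le F(Tx)+O(N^2\delta^\gamma)$ on $\Omega$. Hence
\begin{equation}\label{eq-kick}
\int H(x,f^{N+g}x)\,d\mu\le\int F\,d\mu+\mu(\lambda_n<\delta^2)+O(\omega(\delta)+N^2\delta^\gamma).
\end{equation}

{\em Averaging over the kicks.} Let $\zeta,\zeta'$ be independent with density $\sigma^{-D'}\chi(\cdot/\sigma)$, where $\chi$ is a fixed smooth probability density supported in the unit ball. Integrating over the fibres of a tubular neighbourhood of $M$ shows that $\theta_\zeta x$ has a density $k(x,\cdot)$ with respect to volume, and that $\|k\|_{C^1(M\times M)}\ll\sigma^{-D'-1}$. Write $x'=f^Nx$. The average of $F(x)$ over the kicks is
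\[
J(x)=\int k(x',y)\,G_x(f^gy)\,dy,\qquad\text{where}\quad G_x(y)=\int k(y,z)H(x,z)\,dz.
\]
Note that $0\le G_x\le1$ and $\|G_x\|_{C^1}\ll\sigma^{-D'-1}$.

We have $h(x')>0$ for $\mu$-a.e.\ $x$. Set $\Delta(x')=\int k(x',y)|1-h(y)/h(x')|\,dy$. Replacing $dy$ by $d\mu(y)/h(x')$ changes $J(x)$ by at most $\Delta(x')$. Now apply Lemma~\ref{lem-kernel} to $k(x',\cdot)\otimes G_x$. By the choice of $\epsilon$,
\begin{align*}
J(x)&\le\Delta(x')+\frac1{h(x')}\Bigl(\int k(x',\cdot)\,d\mu\int G_x\,d\mu+C\delta\Bigr)\\
&\le2\Delta(x')+\int G_x\,d\mu+\frac{C\delta}{h(x')}.
\end{align*}
By~\eqref{eq-move} for $\theta_\zeta$, averaged over $\zeta$,
\[
\int\Delta\,d\mu\ll\omega(\delta),\qquad\int G_x\,d\mu\le\int H(x,z)\,d\mu(z)+O(\omega(\delta)+\delta).
\]
Also $\int h^{-1}\,d\mu\le\operatorname{vol}M$. Since $x'$ has law $\mu$, we conclude that
\[
\int J\,d\mu\le\iint H\,d\mu\,d\mu+O(\omega(\delta)+\delta).
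\]
Substitute this into the average of~\eqref{eq-kick}. The result follows from~\eqref{eq-beta} and $N^2\delta^\gamma\ll g^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
With $w$ as in Lemma~\ref{lem-eig} and $C$ large, set
\[
a_g=C\bigl(w(2\epsilon g)+g^{-1}\omega(e^{-\epsilon g})+g^{-2}\bigr).
\]
This sequence is nonincreasing. It is summable by Lemma~\ref{lem-eig}, condition~\eqref{eq-dens} and the integral test. For $g\le N\le g^2$, hypothesis~\eqref{eq-H2} follows from Lemmas~\ref{lem-eig} and~\ref{lem-gap}. For $N>g^2$ it is trivial, as $Na_g\ge1$. Hypothesis~\eqref{eq-H1} is in Lemma~\ref{lem-kernel}. Now apply Theorem~\ref{thm-prob}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-power}]
Given $u\in V'$, the equation $Lv=u$ is solved by
\[
v_k=\sum_{1\le j\le k}Df^{k-j}(x_j)\Pi^{cs}_{x_j}u_j-\sum_{k<j\le n}Df^{k-j}(x_j)\Pi^u_{x_j}u_j.
\]
Hence $\lambda_n^{-1/2}\le(n+1)\exp(n^{1-\kappa}+\max_{1\le j\le n}\Lambda\circ f^j)$. Let $g\le N\le g^{1+\kappa}$ and $n=2N+g$. Then $n^{1-\kappa}+\log(n+1)=o(g)$, so for large $g$,
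\[
\mu(\lambda_n<e^{-2\epsilon g})\le n\,\mu(\Lambda>\tfrac12\epsilon g)\ll Ng^{-1-\kappa}.
\]
Since $h$ is H\"older, Lemma~\ref{lem-gap} gives $\beta(N,g)\ll Ng^{-1-\kappa}$. This bound is trivial for $N>g^{1+\kappa}$, so Theorem~\ref{thm-prob}(b) applies.
\end{proof}

\subsection{Open problems}

Lemma~\ref{lem-eig} holds for every invariant measure, but Lemma~\ref{lem-gap} relies on absolute continuity.

\begin{problem}
Does Theorem~\ref{thm-main} extend to singular exponentially mixing SRB measures?
\end{problem}

\begin{problem}
Can the error term in Theorem~\ref{thm-main} be improved without an additional hypothesis?
\end{problem}

\appendix
\section{Mixing of all orders without the LIL}\label{sec-ex}

We prove Theorem~\ref{thm-ex}. Smale's horseshoe on the sphere is H\"older conjugate to the shift on $\{\pm1\}^\Z$, and the coordinate $x_0$ extends to a smooth function. So it suffices to construct $\nu$ on the shift space, with $S_N=\sum_{0\le i<N}x_i$. Imposing constraints at a sequence of scales is a familiar way to build counterexamples, see Bradley \& Pruss~\cite{BrP}. Our constraints use the polynomial construction of Joffe~\cite{J}.

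\subsection*{Construction of the measure}

Call a measure {\em $R$-dependent} if the coordinates in any two sets at distance greater than $R$ are independent. Put
\[
r_j=[\sqrt{\log j}\,],\quad q_j=10^4r_j,\quad n_j=2^{j^2},\quad T_j=2q_jn_j,\quad R_j=10T_j,
\]
and choose a prime $p_j\in[\frac12e^{r_j},e^{r_j}]$. Fix a large $j_0$. For $j>j_0$,
\begin{equation}\label{eq-par}
r_j\ge8,\qquad q_j<p_j,\qquad p_j^{r_j}\le j,\qquad q_jR_{j-1}/n_j\le2^{-j}\le\tfrac12p_j^{-q_j}.
\end{equation}
Let $\nu_{j_0}$ be the uniform product measure. We construct stationary $R_j$-dependent measures $\nu_j$ under which any four coordinates are independent and uniform. Suppose that $\nu'=\nu_{j-1}$ is given. Write $R'=R_{j-1}$ and omit the subscript $j$ on the parameters.

The Berry-Esseen theorem for $1$-dependent variables~\cite{ChS} states that if the $X_i$ have mean zero and their sum has variance one, then its distribution function is within $C\sum E|X_i|^3$ of the standard normal one. Cut an interval $I$ of length $n$ into pieces of length $R'$ (the last may be shorter). By fourwise independence, the sum over each piece has fourth moment at most $3R'^2$. The Berry-Esseen error is thus $\ll(R'/n)^{1/2}\le2^{-j/2}$. As $j_0$ is large,
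\[
\textstyle\nu'(\sum_Ix_i\ge\sqrt{rn})\ge2e^{-r}\ge1/p.
\]
Using auxiliary randomness, we can therefore assign to $x|_I$ a {\em label} in $\F_p$ that is uniform under $\nu'$ and equals $0$ only if $\sum_Ix_i\ge\sqrt{rn}$.

A {\em tile} consists of $q$ {\em blocks} of length $n$, with a gap of $R'$ integers between consecutive blocks. Its length is at most $T$. Let $\mathcal C\subset\F_p^q$ be the set of words $(F(1),\dots,F(q))$, where $F$ is a polynomial of degree less than $r$. For a tile $\tau$, with its blocks labelled independently given $x$, define
\[
\rho_\tau(x)=p^{q-r}P(\text{the labels of $\tau$ form a word in }\mathcal C\mid x).
\]
Any $r$ entries extend to exactly one word of $\mathcal C$. So integrating $\rho_\tau$ over any $q-r$ of its blocks, which are independent under $\nu'$, gives the constant $1$.

Mark the integers independently with probability $1/T$, and start a tile at each mark that has no other mark within distance $2T$. Given the tiles, define the law of $x|_A$, for finite $A$, to be the marginal of $(\prod\rho_\tau)\,\nu'$. The product is over any finite set of tiles that includes all those within distance $R'$ of $A$. Additional factors integrate to $1$, so these laws are well defined and consistent. Average over the marks to obtain the stationary measure $\nu_j$.

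The tiles relevant to $A$ lie within $2T$ of $A$ and are determined by the marks within $4T$ of $A$. Hence $\nu_j$ is $R_j$-dependent. Integrating out the blocks far from $A$ gives the following property.

\begin{itemize}
\item[$(*)$] If every possible tile has at most $r$ blocks within distance $R'$ of $A$, then $\nu_j$ and $\nu_{j-1}$ have the same marginal on $A$.
\end{itemize}

A point is within $R'$ of at most two blocks of a tile, so $(*)$ applies when $|A|\le r_j/2$. Thus fourwise independence is preserved, and every finite marginal is eventually constant in $j$. Let $\nu$ be the limit measure. It is stationary, and $\int S_N^2\,d\nu=N$.

\subsection*{Exponential mixing of all orders}

Fix $k$ and let $\epsilon=10^{-7}$. Given $k$ times with least separation $L$, let $A$ be the union of the $k$ windows of radius $\epsilon L$ about these times. H\"older functions are approximated exponentially well in $L$ by functions of such windows. So it suffices to show that the windows are independent under $\nu$ once $L$ is large in terms of $k$.

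Let $i$ be the largest index with $R_i\le L/2$. The windows are independent under $\nu_i$. Let $j>i$, so that $T_j>L/20$, and $r_j\ge8k$ if $L$ is large. At most $\min\{k,\,2T_j/L+2\}\le\min\{k,\,42T_j/L\}$ windows come within $R_{j-1}$ of a given tile of level $j$. Each comes within $R_{j-1}$ of at most $2\epsilon L/n_j+4$ blocks. The number of blocks involved is therefore at most $168\epsilon q_j+4k\le r_j$. By $(*)$, $\nu$ and $\nu_i$ agree on $A$, as required.

\subsection*{Failure of the LIL}

Let $E_j$ be the event that $\sum_Jx_i\ge\frac12q\sqrt{rn}$ for some interval $J\subset[12T,14T)$, with the parameters of level $j$. A tile $\tau$ starts in $[12T,13T)$ with probability $(1-1/T)^{4T}\ge e^{-5}$. Under $\nu_{j-1}$, all its labels vanish with probability $p^{-q}$. By Chebyshev's inequality and~\eqref{eq-par}, the sum over its gaps exceeds $\sqrt n$ in modulus with probability at most $qR'/n\le\frac12p^{-q}$. The zero word lies in $\mathcal C$, so
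\[
\nu_j(E_j)\ge e^{-5}\,p^{q-r}\cdot\tfrac12p^{-q}\gg1/j.
\]

The interval $[0,14T_j)$ is close to at most two blocks of any tile of higher level, so $\nu$ and $\nu_j$ agree there by $(*)$. The earlier events depend only on the coordinates in $[0,T_j)$, and these are at distance more than $R_j$ from $[12T_j,14T_j)$. Hence the $E_j$ are independent under $\nu$, and almost surely infinitely many of them occur. On $E_j$,
\[
\max_{N\le14T_j}S_N^2\ge\tfrac1{16}q_j^2r_jn_j=\tfrac{10^4}{32}r_j^2T_j.
\]
On the other hand, $2N\log\log N\sim56\,r_j^2T_j$ for $N=14T_j$. Since $10^4/(32\cdot56)>4$, Theorem~\ref{thm-ex} follows.\qed

\end{document}
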